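\documentclass{amsart}

\newcommand{\h}{\mathcal{H}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\bh}{{\rm B}(\mathcal{H})}
\newcommand{\hsh}{{\rm C^2}(\mathcal{H})}
\newcommand{\sumj}{\sum_{j=1}^{\infty}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\real}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Amenable traces and completely positive maps]{A direct proof of the
amenable trace criterion for completely positive maps on $\bh$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_j$ be operators on a separable Hilbert space such that
$\sum a_j^*a_j=\sum a_ja_j^*=1$, and let $\Phi$ be the map
$x\mapsto\sum a_j^*xa_j$ on the Hilbert--Schmidt class. A theorem of Magajna
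relates the invertibility of $\Phi-1$ to amenable traces on the C$^*$-algebra
generated by the $a_j$. We prove it without convexity arguments, interpolation
or the Powers--St{\o}rmer inequality. When $\Phi-1$ is invertible, a geometric
series and one integral produce operators $b_j$ such that the real part of
$\sum(a_jb_j-b_ja_j)$ is positive and invertible. This also shows that
Magajna's necessary condition for non-invertibility is sufficient, which
answers a question in his paper.
\end{abstract}

\maketitle

\section{Introduction and notation}

A unital quantum channel on a separable Hilbert space $\h\ne0$ is a map on the
algebra $\bh$ of bounded operators given by $\Psi(x)=\sumj a_j^*xa_j$, where
\begin{equation}\label{unital}
\sumj a_j^*a_j=1=\sumj a_ja_j^*
\end{equation}
in the strong operator topology. It restricts to a contraction $\Phi$ on the
Hilbert--Schmidt class $\hsh$, a Hilbert space with the inner product
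$\inner{x}{y}=\tr(y^*x)$ and the norm $\|\cdot\|_2$. We regard a sequence
$b=(b_j)$ in $\bh$ as a column and write $b^T$ for the row with the same
entries. Call $b$ \emph{admissible} if both $b:\h\to\h^{\infty}$ and
$b^T:\h^{\infty}\to\h$ are bounded. Then the series $b^Ta=\sum b_ja_j$ and
$a^Tb=\sum a_jb_j$ are weak* convergent. We write $[c,d]=cd-dc$ and
$\real c=(c+c^*)/2$.

Let $A$ be the C$^*$-algebra generated by $1$ and the $a_j$. A state $\rho$ on
$\bh$ is \emph{$A$-central} if $\rho([c,d])=0$ for all $c\in A$ and $d\in\bh$.
The restrictions of such states to $A$ are the \emph{amenable traces} of $A$.
The main result of Magajna's paper \cite[Theorem 2.3]{M} has three assertions.
If $\Phi-1$ is not invertible, then some state $\rho$ on $\bh$ satisfies
\begin{equation}\label{comm}
\rho(b^Ta)=\rho(a^Tb)\quad\mbox{for every admissible }b.
\end{equation}
If some $A$-central state satisfies
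\begin{equation}\label{tight}
\sumj\rho(a_j^*a_j)=1,
\end{equation}
then $\Phi-1$ is not invertible. Finally, when one of the series
\eqref{unital} converges in norm, $\Phi-1$ is invertible precisely when $A$ has
no amenable trace. Magajna applied this to find fixed points of $\Psi$ outside
the commutant of $A$. He also asked whether \eqref{comm} alone prevents
invertibility \cite[Section 2, Problem]{M}.

The difficulty lies in the second assertion. Its proof in \cite{M} follows the
method of Connes \cite{C} (see also \cite[Chapter 3]{B}). The state is
approximated by normal states, whose densities are made almost central by
Day's convexity argument. The $a_j$ are then written as combinations of
unitaries, so that the Powers--St{\o}rmer inequality applies to the square
roots of the densities. These steps treat finitely many $a_j$ at a time, and
the tails of the series must be controlled along the way.

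For finite families another route is due to Pisier
\cite[Lemma 1.2 and Corollary 1.3]{P}, and it is the closest to ours. He splits
the family into a part with small column norm and a part with small row norm,
and tests the splitting against a trace. He obtains the splitting from the
bipolar theorem, a factorization in the predual and the three lines lemma.
Recently Paulsen, Rahaman and Samei \cite[Section 2]{PRS} gave a related
argument for finite families of isometries and coisometries, based on duality
of operator systems and Arveson's extension theorem.

Our observation is that a splitting of this kind can simply be written down,
even for infinite families. If $\Phi-1$ is invertible, a geometric series gives
an injective operator $h\geq0$ with
$\sum(a_j^*ha_j+a_jha_j^*)\leq2\lambda h$ for some $\lambda<1$. The two
integrals in
$$2a_j=\int_0^{\infty}e^{-th/2}\,ha_j\,e^{-th/2}\,dt
+\int_0^{\infty}e^{-th/2}\,a_jh\,e^{-th/2}\,dt$$
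are then the column part and the row part. Writing them as $a_j\pm b_j^*$ and
expanding a sum of squares, we get $\real(a^Tb-b^Ta)\geq1-\lambda$, which
excludes \eqref{comm}.

Taken separately, the ingredients are classical. The operator $h$ is an
analogue of the Green function of a random walk; for positive superharmonic
functions and amenability of groups see \cite{N}. The integral is Heinz's
formula for the solution of a Lyapunov equation (see \cite{BR}). The sequence
$b$ plays the role of the bounded flows with positive divergence by which Block
and Weinberger \cite{BW} characterize non-amenable spaces.

Section 2 contains a self-contained proof of Magajna's theorem, together with
the affirmative answer to his question. The proof of the first assertion is the
usual one, as in \cite{M}, except that no reduction to selfadjoint elements is
needed. Section 3 is an independent supplement, with a short proof of the
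theorem in \cite{M} on commuting coefficients.

\section{Amenable traces and the invertibility of $\Phi-1$}

In this section $a=(a_j)$ is a fixed sequence satisfying \eqref{unital}, and
$\Psi$ and $A$ are as in the Introduction.

\begin{pr}\label{pr}
(i) The map $\Psi$ restricts to a contraction $\Phi$ on $\hsh$, with the
adjoint $\Phi^*(x)=\sum a_jxa_j^*$. Hence $\Theta:=(\Phi+\Phi^*)/2$ is a
selfadjoint contraction on $\hsh$ which takes positive operators to positive
operators.

(ii) For every $x\in\hsh$,
$$\|x-\Phi(x)\|_2^2\leq\sumj\|[a_j,x]\|_2^2
=2\inner{(1-\Theta)x}{x}=\sumj\|[a_j^*,x]\|_2^2.$$

(iii) $1-\Phi$ is invertible if and only if $1-\Theta$ is invertible.
\end{pr}

\begin{proof}
By \eqref{unital}, the maps $Lx=(a_jx)_j$ and $Rx=(xa_j)_j$ are isometries from
$\hsh$ into $\ell^2(\hsh)$. We have $L^*Rx=\sum a_j^*xa_j$ and
$R^*Lx=\sum a_jxa_j^*$, which proves (i). The identities
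$$1-\Phi=L^*(L-R),\qquad (L-R)^*(L-R)=2(1-\Theta)$$
give the first two relations in (ii). The last one follows since $\Theta$ does
not change when every $a_j$ is replaced by $a_j^*$.

If $1-\Phi$ is invertible, then $1-\Theta\geq\delta$ for some $\delta>0$ by
(ii). Conversely, if the positive operator $1-\Theta$ is invertible, then
$1-\Phi$ and its adjoint are bounded below, since both have the real part
$1-\Theta$. So $1-\Phi$ is invertible.
\end{proof}

The next theorem is \cite[Theorem 2.3]{M}, strengthened by the ``if'' part
of (i).

\begin{theorem}\label{main}
(i) The operator $\Phi-1$ is not invertible if and only if some state on $\bh$
satisfies \eqref{comm}.

(ii) An $A$-central state satisfying \eqref{tight} also satisfies
\eqref{comm}. So if such a state exists, $\Phi-1$ is not invertible.

(iii) Suppose that one of the series \eqref{unital} converges in norm. Then
$\Phi-1$ is not invertible if and only if $A$ has an amenable trace.
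\end{theorem}

\begin{proof}
(i) Suppose first that $\Phi-1$ is invertible. By Proposition \ref{pr} the
spectrum of $\Theta$ lies in $[-1,1)$, so $\|1+\Theta\|<1+\lambda$ for some
$\lambda\in(0,1)$. As $\h$ is separable, there is an injective positive
$h_0\in\hsh$. Put
$$h=\sum_{n=0}^{\infty}\Big(\frac{1+\Theta}{1+\lambda}\Big)^n(h_0)\in\hsh.$$
Every term is a positive operator on $\h$, so $h\geq h_0$ and $h$ is injective.
Moreover $(1+\Theta)(h)=(1+\lambda)(h-h_0)\leq(1+\lambda)h$, that is,
\begin{equation}\label{super}
\sumj(a_j^*ha_j+a_jha_j^*)\leq2\lambda h.
\end{equation}

Let $e_t=e^{-th/2}$. Since $h$ is positive and injective, $e_t\to0$ strongly as
$t\to\infty$. Integrating the derivative of $-2e_tze_t$, we obtain
\begin{equation}\label{ftc}
\int_0^{\infty}\inner{(hz+zh)e_t\xi}{e_t\eta}\,dt=2\inner{z\xi}{\eta}
\qquad(z\in\bh,\ \xi,\eta\in\h),
\end{equation}
where the integral is the limit of the integrals over $[0,s]$. For $\xi\in\h$
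and $t\geq0$ set
$$(U\xi)(t)=h^{1/2}e_t\xi,\quad (V_j\xi)(t)=h^{1/2}a_je_t\xi,\quad
(W_j\xi)(t)=h^{1/2}a_j^*e_t\xi.$$
By \eqref{ftc} with $z=1$, the map $U$ is an isometry from $\h$ into
$L^2([0,\infty),\h)$. Evaluating \eqref{super} at the vector $e_t\xi$ and
integrating, we get
\begin{equation}\label{VW}
\sumj(\|V_j\xi\|^2+\|W_j\xi\|^2)\leq2\lambda\|U\xi\|^2=2\lambda\|\xi\|^2.
\end{equation}
In particular $V_j$ and $W_j$ are bounded operators into the same space, and
\eqref{ftc} with $z=a_j$ says that $U^*V_j+W_j^*U=2a_j$. So if we define
$b_j\in\bh$ by $U^*V_j=a_j+b_j^*$, then $U^*W_j=a_j^*-b_j$. As $U^*$ is a
contraction, \eqref{VW} gives
\begin{equation}\label{squares}
\sumj(\|a_j\xi+b_j^*\xi\|^2+\|a_j^*\xi-b_j\xi\|^2)\leq2\lambda\|\xi\|^2.
\end{equation}
Since $\sum(\|a_j\xi\|^2+\|a_j^*\xi\|^2)=2\|\xi\|^2$, the triangle inequality
yields $\sum(\|b_j^*\xi\|^2+\|b_j\xi\|^2)\leq8\|\xi\|^2$, so $b$ is admissible.
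Expanding \eqref{squares} and dropping the terms $\|b_j^*\xi\|^2$ and
$\|b_j\xi\|^2$, we find
$2\|\xi\|^2+2\real\inner{(b^Ta-a^Tb)\xi}{\xi}\leq2\lambda\|\xi\|^2$. Thus
$$\real(a^Tb-b^Ta)\geq1-\lambda>0,$$
and no state satisfies \eqref{comm}.

Suppose now that $\Phi-1$ is not invertible. Then neither is the positive
operator $1-\Theta$, so there are unit vectors $x_k\in\hsh$ with
$\varepsilon_k:=2\inner{(1-\Theta)x_k}{x_k}\to0$. Consider the normal states
$\rho_k(d)=\tr(x_k^*dx_k)$. For admissible $b$, the cyclicity of the trace
gives
$$\rho_k(b_ja_j-a_jb_j)=\tr(x_k^*b_j[a_j,x_k])+\tr([a_j,x_k^*]b_jx_k).$$
Sum over $j$ and use the Cauchy--Schwarz inequality and Proposition
\ref{pr}(ii), noting that $\|[a_j,x_k^*]\|_2=\|[a_j^*,x_k]\|_2$. The result is
$$|\rho_k(b^Ta-a^Tb)|\leq(\|b^T\|+\|b\|)\sqrt{\varepsilon_k},$$
so every weak* cluster point of $(\rho_k)$ satisfies \eqref{comm}.

(ii) Let $\rho$ be such a state, and let $r$ be the column $a$ with its first
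$m$ entries replaced by $0$. By \eqref{unital} and centrality, both
$\rho(r^*r)$ and $\rho(r^T(r^T)^*)$ are equal to
$\delta_m:=1-\sum_{j\leq m}\rho(a_j^*a_j)$. For admissible $b$, centrality and
the Cauchy--Schwarz inequality give
$$|\rho(b^Ta-a^Tb)|=|\rho(b^Tr-r^Tb)|\leq(\|b^T\|+\|b\|)\sqrt{\delta_m},$$
and $\delta_m\to0$ by \eqref{tight}.

(iii) An $A$-central state has $\rho(a_j^*a_j)=\rho(a_ja_j^*)$, so the norm
convergence of either series implies \eqref{tight}, and (ii) applies.
Conversely, if $\Phi-1$ is not invertible, take a state $\rho$ as in (i).
Columns $b$ with a single nonzero entry show that every $a_j$ belongs to
$$\{c\in\bh:\ \rho([c,d])=0\ \mbox{for all}\ d\in\bh\}.$$
This set is a unital C$^*$-algebra, so $\rho$ is $A$-central.
\end{proof}

Part (i) covers cases that \eqref{tight} does not reach.

\begin{ex}
Let $\h$ be the direct sum of countably many copies of $\ell^2(\mathbb{F}_2)$,
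where $\mathbb{F}_2$ is the free group on two generators. Let $p_n$ be the
projection onto the $n$-th copy, and let $u$ and $v$ act on each copy as the
left translations by the generators. Arrange the operators
$$\sqrt{1-1/n}\;p_n,\qquad \frac{up_n}{\sqrt{2n}},\qquad
\frac{vp_n}{\sqrt{2n}}\qquad(n=1,2,\ldots)$$
in a sequence $(a_j)$; it satisfies \eqref{unital}. If $x=p_nxp_n\in\hsh$, then
$\|\Phi(x)-x\|_2\leq\frac{2}{n}\|x\|_2$. Hence $\Phi-1$ is not invertible, and
some state satisfies \eqref{comm}.

However, every $A$-central state $\rho$ vanishes on all the $p_n$. Otherwise its
restriction to the multiplication operators on the $n$-th copy would, after
normalization, be an invariant mean on $\mathbb{F}_2$. So
$\sum\rho(a_j^*a_j)=0$ for every such state.
\end{ex}

\section{Fixed points for commuting coefficients}

The following result is \cite[Theorem 4.6]{M}, where it is derived from a study
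of spectra in tensor products. The proof below carries over to operators a
known proof of the Choquet--Deny theorem (see \cite{R}), which uses that the
mean square increment of a bounded harmonic function is subharmonic. We need
the Fuglede--Putnam theorem: if $c$ and $d$ are normal and $cx=xd$, then
$c^*x=xd^*$.

\begin{theorem}
Let $(c_j)$ and $(d_j)$ be commuting sequences of normal operators on Hilbert
spaces $\h$ and $\kk$, respectively, with $\sum c_jc_j^*=1$ and
$\sum d_j^*d_j=1$. A bounded operator $x:\kk\to\h$ is fixed by
$\Lambda(x)=\sum c_jxd_j$ if and only if $c_jx=xd_j^*$ for all $j$.
\end{theorem}

\begin{proof}
If $c_jx=xd_j^*$ for all $j$, then $\Lambda(x)=x\sum d_j^*d_j=x$. For the
converse, consider the unital positive normal map $\Gamma(y)=\sum d_j^*yd_j$ on
${\rm B}(\kk)$. Since the row $c^T$ is a contraction,
$\Lambda(z)^*\Lambda(z)\leq\Gamma(z^*z)$ for all bounded $z:\kk\to\h$.

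Let $\Lambda(x)=x$ and put $x_j=xd_j-c_j^*x$. Expanding the products, we get
$$y:=\sumj x_j^*x_j=\Gamma(x^*x)-x^*x.$$
By the Fuglede--Putnam theorem $c_j^*$ commutes with every $c_k$, so each $x_j$
is again fixed by $\Lambda$. Hence $x_j^*x_j\leq\Gamma(x_j^*x_j)$, and
$y\leq\Gamma(y)$. It follows that for all $n$
$$0\leq ny\leq\sum_{k=0}^{n-1}\Gamma^k(y)=\Gamma^n(x^*x)-x^*x\leq\|x\|^2.$$
Thus $y=0$, so $c_j^*x=xd_j$ for all $j$. The Fuglede--Putnam theorem now gives
$c_jx=xd_j^*$.
\end{proof}

\end{document}
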